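\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\Fb{\overline{F}}
\DeclareMathOperator{\graph}{graph}

\title{A counting proof of the scaling limit of heavy-tailed ballistic
deposition with $p$-sticking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider ballistic deposition on $\Z$ with block heights of tail index
$\alpha\in(0,2)$, each block being sticky with probability $p$. Comets, Dalmau
and Saglietti proved that the rescaled height converges to a continuous last
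passage time, provided that $p$ does not vanish too quickly with time. We give
a short proof of their theorem, based on a single first moment computation: we
count the sets of tall blocks that one path can collect. The argument also
yields a necessary and sufficient condition on $p$ for the convergence.
\end{abstract}

\section{Introduction}

Ballistic deposition describes an interface built from falling blocks which
can attach to the sides of neighboring columns. For unit blocks the interface
is known to grow linearly \cite{Seppalainen,Penrose}, and its fluctuations are
conjectured to be of KPZ type. When the block heights have a regularly varying
tail of index $\alpha<2$, growth is governed instead by a few exceptionally
tall blocks. Hambly and Martin \cite{HM} established this phenomenon for last
passage percolation (LPP) on the square lattice and identified the limit as a
continuous LPP model.

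Comets, Dalmau and Saglietti \cite{CDS} obtained the corresponding limit for
ballistic deposition, even when only a vanishing fraction $p$ of the blocks is
sticky. The additional difficulty is that the admissible paths of the
underlying LPP problem are random and depend on the very blocks they collect.
The proof in \cite{CDS}, which is the only one we know of, has two long parts.
The first shows that the discrete and continuous models can collect the same
sets of tall blocks. It conditions on the boundary of the propagation cone,
and uses large deviations and a decoupling argument for the sub-cones. The
second shows that the other blocks are negligible. It uses a coarse-graining
of an auxiliary Bernoulli model, followed by estimates on order statistics.

In this paper both parts are replaced by one computation. Call a set of blocks
a \emph{chain} if a single admissible path collects all of them. At time $T$,
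consider only the tallest fraction $K/(pT^2)$ of the blocks. We show that the
mean number of chains they form is at most
\[
\mathrm{e}^{3K/(pT)}\cosh\sqrt{2K},
\]
and that the corresponding mean in the continuous model equals
$\cosh\sqrt{2K}$. This is used twice.
\begin{enumerate}
\item[(i)] By the law of large numbers, each continuous chain is a discrete
chain with high probability. Since the two means agree in the limit, there is
no room for any other discrete chain.
\item[(ii)] A chain of $n$ blocks has $2^n$ subchains. The logarithm of the
count therefore bounds the length of every chain, and this controls the
remaining blocks.
\end{enumerate}
Apart from elementary properties of Poisson processes, we use only the Mecke
formula and two textbook facts on regular variation.

Several ingredients come from earlier work. The separation into large weights
and a remainder is that of \cite{HM}. The path representation, the Poisson
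edges of the cone and the use of a labeled Poisson process to couple positions
all appear in \cite{CDS}, and we reprove what we need of them. First moment
bounds on chains go back to Hammersley \cite{Hammersley} and were applied to
heavy-tailed problems by Berger and Torri \cite{BT}. The total number of
increasing subsequences of a random permutation was studied in \cite{LiPi}.
Baslingker, Spivak and Vir\'ag \cite{BSV} recently bounded passage times by
applying the Mecke formula and Jensen's inequality to a sum over all sequences
of Poisson points, which is close to (ii). Integrating such bounds over the
level sets of the weights is an idea of Martin \cite{Martin}, and (i) is
modeled on Scheff\'e's lemma. Our contribution is to observe that, in the
random geometry of ballistic deposition, the count factorizes and is
asymptotically exact, so that no further geometric analysis is required.

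Sections 2 and 3 present the models and the results, and Section 4 derives the
path representation. In Section 5 we deduce the scaling limit from three
propositions, which are proved in Sections 6 and 7. Sections 8 and 9 contain
two complements not needed for the scaling limit: uniqueness of the optimal
continuous path, and necessity of our condition on $p$.

\section{Description of the models}

\subsection{The Ballistic Deposition model}

Let $\xi\subset\Z\times\R_+$ consist of independent Poisson processes of rate
$1$, one for each site. Its points are called \emph{blocks}. Each block
carries two independent marks: a height $\eta$ with distribution function $F$,
and a Bernoulli variable $\e$ of parameter $p\in(0,1]$. The block is
\emph{sticky} if $\e=1$. The height $h(x,\cdot)$ of column $x$ starts from $0$
and changes only when a block $(x,t)$ arrives, according to
\begin{equation}\label{eq:rule}
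h(x,t)=\eta+\max_{|y-x|\le\e}h(y,t^-).
\end{equation}

Recall that $f$ is regularly varying with index $\kappa$ if
$f(ct)/f(t)\to c^\kappa$ as $t\to\infty$ for every $c>0$. In that case
$f(t)=t^{\kappa+o(1)}$. Throughout, we work under the hypotheses of
\cite{CDS}.

\medskip
\noindent\textbf{Assumptions (F).} $F$ is continuous, $F(0)=0$, and
$\Fb:=1-F$ is regularly varying with index $-\alpha$, where $\alpha\in(0,2)$.
\medskip

For $t>1$ put $a_t:=F^{-1}(1-1/t)$, with $F^{-1}$ the generalized inverse, so
that $\Fb(a_t)=1/t$. We need the following standard facts
\cite[Theorem 1.5.12, Propositions 1.5.8 and 1.5.9a]{BGT}.
\begin{enumerate}
\item[(R1)] The function $t\mapsto a_t$ is regularly varying with index
$1/\alpha$.
\item[(R2)] (Karamata) Let $f>0$ be bounded, measurable and regularly varying
with index $-\kappa$. If $\kappa<1$, then $\int_0^bf\sim bf(b)/(1-\kappa)$ as
$b\to\infty$. If $\kappa\ge1$, then $b\mapsto\int_0^bf$ is regularly varying
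with index $0$.
\end{enumerate}

\subsection{The Continuous Last Passage Percolation model}

Let $\cL$ be the set of $1$-Lipschitz functions $\gamma:[0,1]\to\R$ with
$\gamma(1)=0$. Their graphs, $\graph(\gamma):=\{(\gamma(t),t):t\in[0,1]\}$,
fill the triangle
\[
\Delta:=\{(x,t):0\le t\le1,\ |x|\le1-t\},
\]
which has area $1$. Let $X_1<X_2<\cdots$ be a Poisson process of rate $1$ on
$\R_+$ and, independently, let $U_1,U_2,\dots$ be i.i.d.\ uniform on $\Delta$.
Set
\[
H:=\sup_{\gamma\in\cL}W(\gamma),\qquad
W(\gamma):=\sum_{i\,:\,U_i\in\graph(\gamma)}X_i^{-1/\alpha}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{CDS}}]\label{thm:H}
$H$ is an almost surely finite random variable, and almost surely exactly one
path attains the supremum.
\end{theorem}

\section{Main Results}

From now on $p=p_T\in(0,1]$ may depend on the time horizon $T$, and $h(0,T)$
refers to the model with this parameter. Our purpose is to prove the following
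theorem, which includes the case of a fixed $p\in(0,1]$.

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{CDS}}]\label{thm:main}
Let $0<\zeta<(2-\alpha)\wedge1$, and suppose that $p\in[T^{-\zeta},1]$ for all
large $T$. Then
\begin{equation}\label{eq:limit}
\frac{h(0,T)}{a_{pT^2}}\overset{d}{\longrightarrow}H
\qquad\text{as }T\to\infty.
\end{equation}
\end{theorem}

The hypothesis on $p$ enters our proof only through the quantity
\[
\rho_T:=T\,\E\Big[\frac{\eta}{a_{pT^2}}\wedge1\Big]
=\frac{T}{a_{pT^2}}\int_0^{a_{pT^2}}\Fb(y)\dd y,
\]
which measures the contribution of a single column. This quantity determines
the exact range of validity of \eqref{eq:limit}.

\begin{theorem}\label{thm:sharp}
Suppose that $pT^2\to\infty$. Then \eqref{eq:limit} holds if and only if
$\rho_T\to0$.
\end{theorem}

By (R2), the condition reads $pT\to\infty$ when $\alpha<1$. When $\alpha>1$ it
reads $a_{pT^2}/T\to\infty$, and for $\Fb(y)=1\wedge y^{-1}$ it reads
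$pT/\log T\to\infty$.

\section{Last passage percolation representation}

A right-continuous step function $\gamma:[s,t]\to\Z$ is a \emph{compatible
path} if its jumps are $\pm1$ and it jumps at a time $r$ only when
$(\gamma(r),r)$ is a sticky block. For $s<t$, write $(x,t)\to(y,s)$ if some
compatible path has $\gamma(t)=x$ and $\gamma(s)=y$. This event depends only
on whether $(x,t)$ is a sticky block and on the blocks with times in the open
interval $(s,t)$.

\begin{lemma}\label{lem:cone}
Fix $x\in\Z$, $0\le s<t$ and $e\in\{0,1\}$. If $e=1$, add to $\xi$ a sticky
block at $(x,t)$. Then, almost surely,
\[
\{y:(x,t)\to(y,s)\}=\Z\cap[x-e-P^-,\,x+e+P^+],
\]
where $P^-$ and $P^+$ are (possibly dependent) Poisson variables of mean
$p(t-s)$.
\end{lemma}

\begin{proof}
Let $s$ decrease from $t$. The set starts as $\Z\cap[x-e,x+e]$, and whenever a
sticky block is met at one of its sites, both neighbors of that site are
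adjoined. So it remains an interval, and each endpoint moves one step outwards
exactly when a sticky block is met at that endpoint. The sticky blocks at the
successive sites visited by an endpoint form independent Poisson processes of
rate $p$. Hence its holding times are i.i.d.\ exponential of rate $p$.
\end{proof}

In particular, almost surely only finitely many blocks lie on compatible paths
ending at $(0,T)$. Expand $h(0,T)$ by applying \eqref{eq:rule} to the last
block that fell on $0$, then expand each resulting height in the same way, and
so on. The successive choices of $y$ in \eqref{eq:rule} trace out precisely
these paths. The expansion therefore terminates, and gives
\begin{equation}\label{eq:lpp}
h(0,T)=\max_\gamma\sum_{t\,:\,(\gamma(t),t)\in\xi}\eta(\gamma(t),t),
\end{equation}
where $\gamma$ ranges over the compatible paths on $[0,T]$ with $\gamma(T)=0$.

\section{General outline of the proofs}\label{sec:outline}

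Abbreviate $\lambda:=pT$ and $N:=pT^2$, and assume $N>1$. We build all the
models from one Poisson process $\Theta$ of unit intensity on
$\R\times(0,1)\times(0,\infty)$. A point $(x,t,z)\in\Theta$ has
\emph{position} $u=(x,t)$ and \emph{label} $z$. It also carries an independent
mark $v$, uniform on $[0,1]$.
\begin{itemize}
\item The points with position in $\Delta$, ordered by label, form a copy of
$(U_i,X_i)_{i\ge1}$. This is the continuous model.
\item Each point with $z<N$ produces a block at
\[
\varphi(u):=(\lfloor\lambda x\rfloor,Tt),
\]
of height $a_{N/z}=F^{-1}(1-z/N)$, which is sticky if $v\le p$. These blocks
arrive on each site at rate $N/(\lambda T)=1$, and their heights have law $F$
because $z/N$ is uniform on $(0,1)$. This is the discrete model up to
time~$T$.
\end{itemize}

A finite, possibly empty, subset of $\Theta$ is a \emph{continuous chain} if
its positions lie on the graph of one $\gamma\in\cL$. It is a \emph{discrete
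chain} if its points produce blocks lying on one compatible path ending at
$(0,T)$. Denote the two families by $\cC$ and $\cC_T$. By the definition of
$H$ and by \eqref{eq:lpp},
\begin{equation}\label{eq:chains}
H=\sup_{A\in\cC}\sum_{(u,z)\in A}z^{-1/\alpha},\qquad
H_T:=\frac{h(0,T)}{a_N}=\max_{A\in\cC_T}\sum_{(u,z)\in A}\frac{a_{N/z}}{a_N}.
\end{equation}
In particular $H$ is measurable, as a supremum over the finite sets of
indices~$i$.

Let $\cC^K$ and $\cC_T^K$ consist of the chains whose labels are all at most
$K$. Define $H^K$ and $H_T^K$ by restricting \eqref{eq:chains} to these
chains, and define $R^K$ and $R_T^K$ by restricting it to the chains whose
labels all exceed $K$. Subsets of chains are chains, so
\begin{equation}\label{eq:split}
H^K\le H\le H^K+R^K,\qquad H_T^K\le H_T\le H_T^K+R_T^K.
\end{equation}

The key estimate is the following count.

\begin{proposition}\label{prop:count}
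For every $K>0$ we have $\E|\cC^K|=\cosh\sqrt{2K}$. If $K\le N$, then
\[
\E|\cC_T^K|\le\mathrm{e}^{3K/\lambda}\cosh\sqrt{2K}.
\]
\end{proposition}

It has two consequences, one for the tall blocks and one for all the others.

\begin{proposition}\label{prop:same}
If $\lambda\to\infty$ as $T\to\infty$, then $\P(\cC_T^K\ne\cC^K)\to0$ for
every fixed $K>0$.
\end{proposition}

\begin{proposition}\label{prop:rem}
Fix $K\ge1$ and let $c:=10/(2-\alpha)$. Then $\E R^K\le cK^{1/2-1/\alpha}$. If
$N\to\infty$ as $T\to\infty$, then also
\[
\E R_T^K\le cK^{1/2-1/\alpha}+5\rho_T+o(1).
\]
\end{proposition}

Note that this gives $H\le H^1+R^1<\infty$ almost surely. We now deduce the
scaling limit.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:sharp}]
Suppose that $\rho_T\to0$. Since $\rho_T\ge T\Fb(a_N)=1/\lambda$, we have
$\lambda\to\infty$. Fix $K\ge1$ and take $T$ so large that $N>K$. On the event
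$\{\cC_T^K=\cC^K\}$,
\[
|H_T^K-H^K|\le\sum_{i\,:\,X_i\le K}
\Big|\frac{a_{N/X_i}}{a_N}-X_i^{-1/\alpha}\Big|.
\]
This finite sum tends to $0$ almost surely by (R1). So $H_T^K\to H^K$ in
probability, by Proposition \ref{prop:same}. Now \eqref{eq:split},
Proposition \ref{prop:rem} and Markov's inequality give, for every $\delta>0$,
\[
\limsup_{T\to\infty}\P(|H_T-H|>3\delta)\le\frac{2c}{\delta}K^{1/2-1/\alpha}.
\]
As $\alpha<2$, letting $K\to\infty$ shows that $H_T\to H$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis on $\zeta$ allows us to choose $\beta$ with
$\alpha/(2-\zeta)<\beta<\alpha\wedge1$. Then $\E\eta^\beta<\infty$, and
$y\wedge1\le y^\beta$ for all $y\ge0$. Since $N\ge T^{2-\zeta}\to\infty$, (R1)
yields
\[
\rho_T\le T\,a_{T^{2-\zeta}}^{-\beta}\,\E\eta^\beta
=T^{1-\beta(2-\zeta)/\alpha+o(1)}\longrightarrow0,
\]
and the preceding proof applies.
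\end{proof}

\section{Proof of Propositions \ref{prop:count} and \ref{prop:same}}

We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. For a Poisson
process $\Theta$ with $\sigma$-finite diffuse intensity $\mu$ and a measurable
$f\ge0$, it states that
\[
\E\sum_{\substack{q_1,\dots,q_n\in\Theta\\ \text{distinct}}}f(q,\Theta)
=\int\E f\big(q,\Theta\cup\{q_1,\dots,q_n\}\big)\,\mu^{\otimes n}(\mathrm{d}q),
\]
where $q=(q_1,\dots,q_n)$. We apply it with the mark $v$ regarded as a fourth
coordinate.

Almost surely the points of $\Theta$ have distinct times. List the positions
$u_i=(x_i,t_i)$ of an $n$-point subset by decreasing time, and put
$u_0=(x_0,t_0):=(0,1)$ and $s_i:=t_{i-1}-t_i$. Then $(u_1,\dots,u_n)$ belongs
to
\[
S_n:=\{(u_1,\dots,u_n):1>t_1>\dots>t_n>0\}.
\]
Paths can be cut and concatenated in both models. Hence the subset is a
continuous chain if and only if $(u_1,\dots,u_n)$ belongs to
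\[
B_n:=\{(u_1,\dots,u_n)\in S_n:|x_i-x_{i-1}|\le s_i\text{ for all }i\}.
\]
If its labels are less than $N$, it is a discrete chain if and only if
\begin{equation}\label{eq:links}
\varphi(u_0)\to\varphi(u_1)\to\dots\to\varphi(u_n).
\end{equation}
Let $G_n(u_1,\dots,u_n)$ be the probability of \eqref{eq:links} after blocks
are added to $\xi$ at $\varphi(u_1),\dots,\varphi(u_n)$, with independent
Bernoulli$(p)$ marks $\e_1,\dots,\e_n$. Apply the Mecke formula and integrate
out the labels. For $K\le N$ this gives
\begin{equation}\label{eq:means}
\begin{gathered}
\E|\cC^K|=\sum_{n\ge0}K^n\int_{B_n}1,\qquad
\E|\cC_T^K|=\sum_{n\ge0}K^n\int_{S_n}G_n,\\
\E|\cC_T^K\cap\cC^K|=\sum_{n\ge0}K^n\int_{B_n}G_n.
\end{gathered}
\end{equation}
The integrals are with respect to Lebesgue measure, and the terms with $n=0$
equal $1$.

The $i$-th arrow in \eqref{eq:links} depends only on $\e_{i-1}$ (with
$\e_0:=0$) and on the blocks with times in $(Tt_i,Tt_{i-1})$. These intervals
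are disjoint and contain none of the added blocks. The arrows are therefore
independent:
\[
G_n(u_1,\dots,u_n)=\prod_{i=1}^ng_i(u_{i-1},u_i),
\]
where $g_i$ is the probability of the $i$-th arrow. Condition on $\e_{i-1}$
and apply Lemma \ref{lem:cone}, in which the Poisson mean is now
$pTs_i=\lambda s_i$. We obtain
\begin{align}
\int_\R g_i(u_{i-1},u_i)\dd x_i
&=\frac{1+2\,\E\e_{i-1}+2\lambda s_i}{\lambda}\le\frac3\lambda+2s_i,
\label{eq:mass}\\
g_i(u_{i-1},u_i)
&\ge\P\big(\mathrm{Poisson}(\lambda s_i)\ge\lambda|x_i-x_{i-1}|+1\big).
\label{eq:lln}
\end{align}
For \eqref{eq:mass}, note that each site corresponds to an interval of values
of $x_i$ of length $1/\lambda$, so the integral is $1/\lambda$ times the mean
number of reachable sites. For \eqref{eq:lln}, consider only the endpoint that
moves towards $\lfloor\lambda x_i\rfloor$.

\begin{proof}[Proof of Proposition \ref{prop:count}]
For $b\ge0$ define
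\[
Z(b):=\sum_{n\ge0}K^n\int_{D_n}\prod_{i=1}^n(b+2s_i)\dd s,\qquad
D_n:=\{s\in(0,1)^n:\textstyle\sum_i s_i<1\}.
\]
In \eqref{eq:means}, integrate over $x_n,x_{n-1},\dots,x_1$, in this order.
This gives $\E|\cC^K|=Z(0)$ and, by \eqref{eq:mass},
$\E|\cC_T^K|\le Z(3/\lambda)$. Now expand the product, write $n=j+k$, and use
the Dirichlet integral $\int_{D_n}s_1\cdots s_k\dd s=1/(n+k)!$. Since
$\binom{j+k}{j}\le\binom{j+2k}{j}$, we find
\begin{align*}
Z(b)&=\sum_{j,k\ge0}\binom{j+k}{j}\frac{(bK)^j(2K)^k}{(j+2k)!}\\
&\le\sum_{j,k\ge0}\frac{(bK)^j}{j!}\,\frac{(2K)^k}{(2k)!}
=\mathrm{e}^{bK}\cosh\sqrt{2K}.
\end{align*}
When $b=0$ only the terms with $j=0$ remain, and equality holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:same}]
For large $T$ we have $N=\lambda T\ge K$. Almost everywhere on $B_n$ the
inequalities $|x_i-x_{i-1}|\le s_i$ are strict, and there $G_n\to1$ by
\eqref{eq:lln} and the weak law of large numbers. Since $G_n\le1$ and
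$\E|\cC^K|<\infty$, dominated convergence in \eqref{eq:means} gives
$\E|\cC_T^K\cap\cC^K|\to\E|\cC^K|$. On the other hand,
$\limsup_T\E|\cC_T^K|\le\E|\cC^K|$ by Proposition \ref{prop:count}. Counting
the symmetric difference of the two families, we conclude that
\[
\P(\cC_T^K\ne\cC^K)
\le\E|\cC_T^K|+\E|\cC^K|-2\,\E|\cC_T^K\cap\cC^K|\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:rem}}

If a chain contains $n$ points with label at most $k$, then all $2^n$ subsets
of these points are chains. Thus $n\le L(k):=\log_2|\cC^k|$ for a continuous
chain, and $n\le L_T(k):=\log_2|\cC_T^k|$ for a discrete one. Jensen's
inequality and Proposition \ref{prop:count}, together with
$\cosh y\le\mathrm{e}^y$ and $3/\log2<5$, give
\begin{equation}\label{eq:length}
\E L(k)\le5\sqrt k\quad(k>0),\qquad
\E L_T(k)\le5\Big(\sqrt k+\frac k\lambda\Big)\quad(0<k\le N).
\end{equation}

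The total weight of a chain is the integral over $y>0$ of the number of its
weights that exceed $y$. In the continuous model, $z^{-1/\alpha}>y$ forces
$z\le y^{-\alpha}$, and labels above $K$ have weights below $K^{-1/\alpha}$.
Hence
\[
\E R^K\le\int_0^{K^{-1/\alpha}}\E L(y^{-\alpha})\dd y
\le5\int_0^{K^{-1/\alpha}}y^{-\alpha/2}\dd y=cK^{1/2-1/\alpha}.
\]
In the discrete model, take $N>K\ge1$. Here $a_{N/z}>y$ forces
$z=N\Fb(a_{N/z})\le N\Fb(y)$, and labels above $K$ have heights at most
$a_{N/K}\le a_N$. Since $N/\lambda=T$, \eqref{eq:length} yields
\begin{align*}
\E R_T^K&\le\frac1{a_N}\int_0^{a_{N/K}}\E L_T\big(N\Fb(y)\big)\dd y\\
&\le\frac{5\sqrt N}{a_N}\int_0^{a_{N/K}}\Fb(y)^{1/2}\dd y+5\rho_T.
\end{align*}
Finally, apply (R2) with $\kappa=\alpha/2<1$ and recall that
$\Fb(a_{N/K})=K/N$. As $N\to\infty$, the first term on the last line is
asymptotic to $c\sqrt K\,a_{N/K}/a_N$, which tends to $cK^{1/2-1/\alpha}$ by
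(R1). This proves Proposition \ref{prop:rem} and completes the proof of
Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:H}}

Measurability and finiteness were obtained in Section \ref{sec:outline}.

For existence, let $W^K(\gamma)$ be the part of $W(\gamma)$ coming from the
finitely many points with $X_i\le K$. It is upper semicontinuous on $\cL$,
which is compact in the uniform norm. Moreover $0\le W-W^K\le R^K$, and $R^K$
decreases to $0$ almost surely by Proposition \ref{prop:rem}. Hence $W$ is
upper semicontinuous and attains its supremum.

For uniqueness we first exclude ties, in the manner of \cite{HM,CDS}. Given
$q=(u,z)\in\Theta$ with $u\in\Delta$, let $H'$ be the supremum of the weights
of the continuous chains $A\subset\Theta\setminus\{q\}$. Let $H''$ be the same
supremum restricted to those $A$ for which $A\cup\{q\}$ is a continuous chain.
Both are finite and depend only on $u$ and $\Theta\setminus\{q\}$. If one
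maximizer collects $q$ and another does not, then $z^{-1/\alpha}+H''=H=H'$. At
most one value of $z$ satisfies $z^{-1/\alpha}=H'-H''$, so by the Mecke formula
with $n=1$ there is almost surely no such $q$. Thus all maximizers collect the
same points.

Suppose now that $\gamma_1\ne\gamma_2$ are maximizers. The $U_i$ are almost
surely dense in $\Delta$, so some $U_i=(x,t)$ has $x$ strictly between
$\gamma_1(t)$ and $\gamma_2(t)$. The pointwise median of $\gamma_1$,
$\gamma_2$ and the constant $x$ is $1$-Lipschitz, passes through $U_i$, and
agrees with $\gamma_1$ wherever $\gamma_1=\gamma_2$. It therefore belongs to
$\cL$ and has weight at least $H+X_i^{-1/\alpha}$, which is impossible.\qed

\section{Proof of necessity in Theorem \ref{thm:sharp}}

Suppose that $N\to\infty$ and that \eqref{eq:limit} holds. We compare two
bounds on $\E\mathrm{e}^{-\theta H}$ for $\theta\ge1$.

By (R2), the function $m(b):=\E[(\eta/b)\wedge1]=b^{-1}\int_0^b\Fb$ is
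regularly varying with index $-(\alpha\wedge1)$, and $\rho_T=Tm(a_N)$. Taking
$\gamma\equiv0$ in \eqref{eq:lpp} bounds $h(0,T)$ from below by a sum of
Poisson$(T)$ many independent heights. Since
$1-\mathrm{e}^{-y}\ge\frac12(y\wedge1)$, we get
\[
-\log\E\mathrm{e}^{-\theta H_T}
\ge T\,\E\big[1-\mathrm{e}^{-\theta\eta/a_N}\big]
\ge\tfrac12Tm(a_N/\theta)
=\tfrac12\big(\theta^{\alpha\wedge1}+o(1)\big)\rho_T.
\]
The left side converges to $-\log\E\mathrm{e}^{-\theta H}$ as $T\to\infty$.

In the other direction, the event $\{X_1>K\}$ has probability
$\mathrm{e}^{-K}$, is independent of $R^K$, and implies $H=R^K$. Choose
$K=\theta^{2\alpha/(2+\alpha)}$. By Jensen's inequality and Proposition
\ref{prop:rem},
\[
-\log\E\mathrm{e}^{-\theta H}\le K+\theta\,\E R^K
\le(1+c)\,\theta^{2\alpha/(2+\alpha)}.
\]
Together, the two bounds give
\[
\limsup_{T\to\infty}\rho_T
\le2(1+c)\,\theta^{\frac{2\alpha}{2+\alpha}-(\alpha\wedge1)}.
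\]
The exponent is negative for every $\alpha\in(0,2)$. Letting $\theta\to\infty$
proves that $\rho_T\to0$.\qed

\end{document}
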